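# Topological Quantum Field Theories of infinite rank for representation varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virtual classes of representation varieties of surfaces are computed by a lax monoidal Topological Quantum Field Theory (TQFT). The computation is effective when the genus tube generates a finitely generated module. We prove that this fails for $\mathrm{SL}_4(\mathbb C)$, for infinitely many other special linear groups, for almost all spin groups, and for all groups of type $F_4,E_6,E_7,E_8$. The proof rests on a stationary phase formula for products of commutators, valid for every connected reductive group, which reduces the question to the birational geometry of maximal tori.

**Keywords:** TQFT, representation varieties, Grothendieck ring, motivic volume, algebraic tori.

## Introduction

Fix a complex algebraic group $G$ and consider the maps
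$$\mu_g:G^{2g}\to G,\qquad \mu_g(A_1,B_1,\dots,A_g,B_g)=\prod_{i=1}^g[A_i,B_i].$$
The fibre over $1$ is the representation variety of the closed surface of genus $g$. The other fibres parametrize representations of the once-punctured surface with prescribed holonomy.

The Deligne–Hodge polynomials of these spaces were first studied by counting points [HRV] and by stratifying [LMN, MM]. González-Prieto, Logares and Muñoz [GLM1, G1] organized the second method into a lax monoidal TQFT. It was then lifted in [G2, G3] to a TQFT $Z_G$ that computes classes in the Grothendieck ring of varieties $\mathrm K\mathbf{Var}_{\mathbb C}$. These classes are out of reach of point counting.

The module that $Z_G$ attaches to the circle is very large. The method works because one can stay inside the *core submodule* $\mathcal V_G$, generated by the surfaces with one boundary circle. After localization, the computations fit in a finitely generated module for $\mathrm{SL}_2$ [G2], for the affine group of rank one [GLM2], and for triangular groups of rank at most five [HV, Vo]. The last section of [G1] asks, in the Hodge-theoretic setting, for which groups the core submodule is finitely generated, with the aim of extracting a strict TQFT. The extension of the motivic computation to $\mathrm{SL}_3$ and $\mathrm{SL}_4$ is proposed in [G3].

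We show that, for virtual classes, finite generation fails. Put $q=[\mathbb A^1]$.

**Theorem A.** *Let $G$ be one of the following complex groups:*

- *$\mathrm{SL}_n$, where $n\ge4$ is even or divisible by the square of a prime;*
- *$\mathrm{Spin}_n$, where $n=7$ or $n\geq 9$;*
- *a simple group of type $F_4$, $E_6$, $E_7$ or $E_8$.*

*Then $\mathcal V_G$ is not contained in any finitely generated submodule, even after inverting all non-zero polynomials in $q$. In particular, $Z_G$ cannot be restricted to a strict monoidal TQFT.*

The obstruction is an explicit eigenvalue of the genus tube. A subgroup $\Gamma$ of the Weyl group determines a twisted form $T$ of the maximal torus, defined over a function field $k$ and split by a $\Gamma$-extension $k'/k$.

**Theorem B.** *Let $G$ be any connected reductive group. There is a $\mathrm K\mathbf{Var}_{\mathbb C}$-linear map $\Phi:\mathrm K(\mathbf{Var}/G)\to\mathrm K\mathbf{Var}_k$ such that, for all $g\geq 0$,*
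$$\Phi[G^{2g},\mu_g]\equiv\big(q^{\dim G-\dim T}\,[T]^2\big)^g$$
*modulo classes of varieties defined over the fields $k''$ with $k\subsetneq k''\subseteq k'$.*

For $\mathrm{SL}_4$ and the Klein group, $T$ is the norm one torus of a biquadratic extension. It is not stably rational, and we show that its class is transcendental over the complex virtual classes.

The paper is arranged as follows. Sections 1 and 2 review the TQFT and the motivic volume of Hrushovski and Kazhdan. Section 3 proves Theorem B. The cancellation there is modelled on intertwining computations for $p$-adic groups [Ho], and the use of motivic volumes follows [NP].

Sections 4 and 5 deduce Theorem A. They rely on the theory of flasque resolutions [CS, Vos]. The non-rationality of generic tori, and its detection on small subgroups of the Weyl group, are known [CK, LPR]. Integral cohomological invariants of virtual classes were introduced in [Ek], and the biquadratic torus was used in [Sc] for a different question about virtual classes.

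Section 6 adds a short result over $\mathbb R$, where a single sequence of virtual classes already satisfies no recurrence. Theorem A concerns virtual classes and does not decide the question for rational Hodge modules. The cases left open are listed at the end.

## 1. Review of the TQFT for virtual classes

We write $\mathrm K(\mathbf{Var}/G)$ for the Grothendieck group of varieties $f:X\to G$. It is a module over $\mathrm K\mathbf{Var}_{\mathbb C}$, and it is the value of $Z_G$ on the pointed circle.

Let $D$ be the disc and $L$ the torus with two holes. By [G2], $Z_G(D)(1)$ is the class of $\{1\}\hookrightarrow G$, and $Z_G(L)[X,f]$ is the class of
$$X\times G^3\to G,\qquad (x,A,B,h)\mapsto h\,f(x)[A,B]\,h^{-1}.$$
If $f$ is equivariant for conjugation, the variable $h$ can be absorbed into the others. Hence, with $C_g=[G^{2g},\mu_g]$,
$$Z_G(L)^g\circ Z_G(D)(1)=[G]^g\,C_g .$$

**Definition 1.1.** The *core submodule* $\mathcal V_G$ is the submodule generated by the elements $[G]^gC_g$, $g\ge0$.

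**Remark 1.2.**

- A strict monoidal TQFT assigns a finitely generated module to the circle [G1, Chapter 1]. So the last assertion of Theorem A follows from the first.
- By spreading out, a relation $\sum a_gC_g=0$ holds if and only if it holds on the fibre over every field-valued point of $G$. It is therefore a recursion in the genus, valid for all holonomies at once.

## 2. Review of motivic volumes

Let $k\supseteq\mathbb C$ be a field and $K=k((\varepsilon))$. Fix a sufficiently saturated algebraically closed valued extension $\mathbb K$ of $K$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. A bar denotes reduction modulo $\mathfrak m$. We identify varieties with their $\mathbb K$-points. *Definable* means definable over $K$ in the language of valued fields, that is, semi-algebraic.

**Theorem 2.1** ([HK]; see [NP, §2], forgetting the monodromy action). *There is an invariant $\mathrm{Vol}(S)\in\mathrm K\mathbf{Var}_k$ of definable sets which is additive, multiplicative and preserved by definable bijections. It satisfies $\mathrm{Vol}(\mathfrak m)=1$, and $\mathrm{Vol}(Y(\mathcal O))=[Y]$ for every smooth $k$-variety $Y$.*

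**Remark 2.2.** We use three standard consequences.

1. We have $\mathrm{Vol}(Y)=[Y]$ for every $k$-variety $Y$. Both sides are additive, and they agree when $Y$ is smooth and proper.
2. Let $k''/k$ be finite, and suppose that $S$ has a definable map to $\operatorname{Spec}k''$. Then $\mathrm{Vol}(S)$ is a combination of classes of $k''$-varieties, viewed over $k$. Indeed, $S$ is a set defined over $k''((\varepsilon))$, viewed over $K$. The Grothendieck group of such sets is generated by products of integral points of smooth models with preimages of polyhedra under the valuation [NP, §2]. For these generators the claim is immediate.
3. For a tuple $b$ in $\mathbb K$, the elements of the henselization $F_b$ of $K(b)$ are definable over $b$. By compactness, a construction that can be made over $F_b$ for every $b$ in a definable set can be made definably in $b$, after a finite partition of that set.

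## 3. Stationary phase for the genus tube

### 3.1. The linear functional

Let $G$ be connected reductive, with maximal torus $T_0$, character lattice $X$ and Weyl group $W$. Fix a subgroup $\Gamma\subseteq W$ and put
$$k'=\mathbb C(\operatorname{Lie}T_0),\qquad k=(k')^\Gamma .$$
Let $I\subseteq\mathrm K\mathbf{Var}_k$ be the ideal spanned by the classes of $k''$-varieties, for $k\subsetneq k''\subseteq k'$.

Let $M$ be the centralizer of $(T_0^\Gamma)^\circ$. It is a Levi subgroup whose Weyl group $W_M$ contains $\Gamma$. Choose a parabolic subgroup $P=MU$, and let $\pi:P\to M$ be the projection.

The generic point $\eta\in\operatorname{Lie}T_0(k')$ gives a $k$-point of $\operatorname{Lie}T_0/W_M$. The Kostant section lifts it to an element $\xi\in\operatorname{Lie}M(k)$, geometrically conjugate to $\eta$. Thus $\xi$ is regular semisimple in $\operatorname{Lie}G$. Its centralizer is a $k$-torus $T\subseteq M$ with character lattice $X$, on which the Galois group acts through $\Gamma$.

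**Lemma 3.1.** *Let $\kappa\supseteq k$ be a field. If $\xi\in\operatorname{Lie}Q$ for a proper parabolic $\kappa$-subgroup $Q$ of $M$, then some field $k''$ with $k\subsetneq k''\subseteq k'$ embeds in $\kappa$ over $k$.*

*Proof.* Such a $Q$ contains $T$. There are finitely many proper parabolic subgroups of $M$ containing $T$, and the Galois group permutes them through $\Gamma$. It suffices to see that none is fixed by $\Gamma$. If $Q$ were fixed, the sum of the coroots of its unipotent radical would be a non-zero cocharacter of $[M,M]$ fixed by $\Gamma$. But all cocharacters fixed by $\Gamma$ are central in $M$. ∎

Fix an embedding $G\subseteq\mathrm{GL}_N$. The form $\langle Y,Y'\rangle=\operatorname{tr}(YY')$ is non-degenerate on $\operatorname{Lie}M$ and on $\operatorname{Lie}T$. Define $h(l)=\operatorname{tr}(\xi(l-1))$ for $l\in M$.

Let $M_+$ and $M_1$ be the subgroups of $M(\mathcal O)$ of elements congruent to $1$ modulo $\mathfrak m$ and modulo $\varepsilon\mathcal O$, respectively. Put
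$$\mathcal D=\{y\in P:\ \pi(y)\in M_+,\ h(\pi(y))\in\varepsilon\mathcal O\},\qquad \varphi(y)=\overline{h(\pi(y))/\varepsilon}.$$
The group $\mathcal K=\pi^{-1}(M_1)$ lies in $\mathcal D$ and preserves $\mathcal D$ by left and right multiplication. Expanding the product of matrices gives
$$\varphi(uyu')=\varphi(u)+\varphi(y)+\varphi(u')\qquad(u,u'\in\mathcal K,\ y\in\mathcal D).\tag{1}$$

**Definition 3.2.** For $c=0,1$, let $\mathcal D_c=\varphi^{-1}(c)\subseteq\mathcal D$. We set
$$\Phi[X,f]=\mathrm{Vol}(f^{-1}\mathcal D_0)-\mathrm{Vol}(f^{-1}\mathcal D_1).$$
This map is $\mathrm K\mathbf{Var}_{\mathbb C}$-linear by Remark 2.2(1).

Let $Z$ be the connected centre of $M$, and put
$$T^\flat=Z\cdot T(\mathcal O),\qquad \mathcal T=\pi^{-1}(M_+T^\flat).$$
The group $\mathcal T$ contains $\mathcal K$. Conjugation by $\mathcal T$ preserves both $\mathcal K$ and $\varphi|_{\mathcal K}$. We will show that, modulo $I$, only $\mathcal T^{2g}$ contributes to $\Phi(C_g)$.

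### 3.2. Cancellation away from the torus

**Lemma 3.3.** *Let $F$ be a henselian field with $K\subseteq F\subseteq\mathbb K$, and let $x\in G(F)$ with $x\notin\mathcal T$. Then at least one of the following holds.*

1. *There is $u\in\mathcal K\cap G(F)$ with $xux^{-1}\in\mathcal K$ and $\varphi(xux^{-1})-\varphi(u)=1$.*
2. *Some field $k''$ with $k\subsetneq k''\subseteq k'$ embeds in $F$ over $k$.*

*Proof.* Let $\mathcal O_F$ and $\kappa$ be the valuation ring and residue field of $F$. Assume that (2) fails. By Hensel's lemma and Lemma 3.1, $\xi$ lies in no proper parabolic subalgebra of $\operatorname{Lie}M$ defined over $\kappa$.

Let $Q$ be a proper parabolic $F$-subgroup of $M$, with unipotent radical $U_Q$. Flag varieties are proper, so $Q$ is conjugate under $M(\mathcal O_F)$ to a subgroup defined over $\mathbb C$. The orthogonal complement of $\operatorname{Lie}U_{\bar Q}$ in $\operatorname{Lie}M$ is $\operatorname{Lie}\bar Q$, which does not contain $\xi$. So there is $Y_Q\in\operatorname{Lie}U_Q(\mathcal O_F)$ with $\langle\xi,\bar Y_Q\rangle=1$. The element $v_Q=\exp(\varepsilon Y_Q)$ then satisfies
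$$v_Q\in M_1\cap U_Q(F),\qquad\varphi(v_Q)=1 .$$

By the Bruhat decomposition, $x=pnp'$ with $p,p'\in P(F)$ and $n\in N_G(T_0)(\mathbb C)$.

*Case 1: $n$ does not normalize $M$.* Then $Q_0=M\cap nPn^{-1}$ is a proper parabolic subgroup of $M$, with unipotent radical $M\cap nUn^{-1}$. Take $Q=\pi(p)Q_0\pi(p)^{-1}$, and write $v_Q=\pi(p)v_0\pi(p)^{-1}$. The element $u=x^{-1}pv_0p^{-1}x$ lies in $U$, so $\varphi(u)=0$. Also $\pi(xux^{-1})=v_Q$. Thus (1) holds.

In the remaining cases $n$ normalizes $M$, so $x=u_1lnu_2$ with $u_i\in U(F)$ and $l\in M(F)$. It suffices to find $v\in M_1\cap M(F)$ that satisfies (1) for $ln$ in place of $x$, since we can then take $u=u_2^{-1}vu_2$.

We use the Cartan decomposition $l=l_1tl_2$, with $l_i\in M(\mathcal O_F)$ and $t\in T_0(F)$. It holds for every valuation ring containing $\mathbb C$. Indeed, $l$ extends to an $\mathcal O_F$-point of the wonderful compactification of $M_{\rm ad}$, and this point lies in a translate of the big cell [BK, §6.1].

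*Case 2: $\alpha(t)$ is not a unit for some root $\alpha$ of $M$.* Let $Q_0\supseteq T_0$ be the parabolic subgroup of $M$ whose unipotent radical has the roots $\alpha$ with $\operatorname{val}\alpha(t)<0$. It is proper. For $Q=l_1Q_0l_1^{-1}$, the element $\operatorname{Ad}(ln)^{-1}Y_Q$ has coefficients in $\mathfrak m$. Hence $v=(ln)^{-1}v_Q(ln)$ lies in $M_1$ and has $\varphi(v)=0$. Thus (1) holds.

*Case 3: all $\alpha(t)$ are units.* Then $l=zl_0$ with $z\in Z$ and $l_0\in M(\mathcal O)$. Conjugation by $ln$ preserves $M_1$ and induces the automorphism $\theta=\operatorname{Ad}(\bar l_0n)$ of $\operatorname{Lie}M(\kappa)$. For $v=1+\varepsilon Y\in M_1\cap M(F)$,
$$\varphi\big((ln)v(ln)^{-1}\big)-\varphi(v)=\langle\theta^{-1}\xi-\xi,\bar Y\rangle ,$$
and $\bar Y$ can be any element of $\operatorname{Lie}M(\kappa)$. So (1) holds unless $\theta\xi=\xi$.

If $\theta\xi=\xi$, then $\bar l_0n\in T$, because $\xi$ is regular in $\operatorname{Lie}G$. It follows that $n\in M$ and $l_0n\in M_+T(\mathcal O)$. Hence $x\in\mathcal T$, contrary to the hypothesis. ∎

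Write a point of $G^{2g}$ as $\rho=(x_1,\dots,x_{2g})=(A_1,B_1,\dots,A_g,B_g)$. For each index $j$ and each $u\in G$ we define a bijection of $G^{2g}$ that fixes $x=x_j$. Put $c_i=\prod_{r<i}[A_r,B_r]$.

- If $j=2i-1$, replace $B_i$ by $uB_i$ and conjugate all later entries by $u$. Then
$$\mu_g(\rho)\longmapsto c_i\,(xux^{-1})\,c_i^{-1}\cdot\mu_g(\rho)\cdot u^{-1}.\tag{2}$$
- If $j=2i$, replace $A_i$ by $A_iu^{-1}$. Then
$$\mu_g(\rho)\longmapsto (c_iA_i)\,(u^{-1}xux^{-1})\,(c_iA_i)^{-1}\cdot\mu_g(\rho).\tag{3}$$

In both cases the inverse bijection is the one attached to $u^{-1}$.

**Proposition 3.4.** *Let $S_c=\mathcal T^{2g}\cap\mu_g^{-1}(\mathcal D_c)$. Then $\Phi(C_g)\equiv\mathrm{Vol}(S_0)-\mathrm{Vol}(S_1)$ modulo $I$.*

*Proof.* Partition the complement of $\mathcal T^{2g}$ by the first index $j$ with $x_j\notin\mathcal T$. Fix $j$ and the value $x=x_j$, and apply Lemma 3.3 with $F=F_x$.

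Suppose that the first alternative holds. The bijection attached to $j$ and $u$ keeps $x_1,\dots,x_{j-1}$ in $\mathcal T$. The conjugating elements $c_i$ in (2) and $c_iA_i$ in (3) lie in $\mathcal T$. By (1), the bijection preserves the condition $\mu_g(\rho)\in\mathcal D$ and increases $\varphi(\mu_g(\rho))$ by $1$.

By Remark 2.2(3), the set of $x\notin\mathcal T$ splits into finitely many definable pieces of two kinds. Over a piece of the first kind, the loci $\varphi=0$ and $\varphi=1$ are in definable bijection, so their volumes cancel. A piece of the second kind maps definably to some $\operatorname{Spec}k''$, so both volumes lie in $I$ by Remark 2.2(2). ∎

### 3.3. The contribution of the torus

Put $s=\dim M-\dim T$ and $f=h\circ\mu_g$ on $M^{2g}$. The function $f$ descends to $(M/Z)^{2g}$.

**Lemma 3.5.** *The function $f$ vanishes to second order along $T^{2g}$. At every point of $(T/Z)^{2g}(\kappa)$, where $\kappa\supseteq k$ is a field, its Hessian on the normal space is hyperbolic over $\kappa$, of rank $2gs$.*

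*Proof.* Identify tangent spaces with $(\operatorname{Lie}M)^{2g}$ by right translation. At $(t_j)\in T^{2g}$ we have $\mu_g=1$, and the image of $d\mu_g$ lies in
$$\sum_j(1-\operatorname{Ad}t_j)\operatorname{Lie}M\subseteq(\operatorname{Lie}T)^\perp .$$
This proves the first claim.

Next we compute the radical of the Hessian. We may extend $\kappa$ for this step. A vector in the radical is a point $\rho$ over $\kappa[\delta]/(\delta^2)$ at which $df=0$. Write $\mu_g(\rho)=1+\delta V$, with $V\in(\operatorname{Lie}T)^\perp$. Differentiating $f$ along simultaneous conjugation gives $[V,\xi]=0$. Hence $V=0$.

Suppose inductively that $x_1,\dots,x_{j-1}$ fix $\xi$. Differentiating (2) or (3) at $u=1$ gives
$$\langle\xi,\operatorname{Ad}(x_j)Y-Y\rangle=0\qquad\text{for all }Y\in\operatorname{Lie}M,$$
so $x_j$ fixes $\xi$ too. Therefore $\rho\in T^{2g}$, and the radical is exactly $(\operatorname{Lie}T)^{2g}$.

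It remains to find an isotropic subspace of half the dimension, defined over $\kappa$. Let $(a,b)$ be the pair of entries of one handle. The pairs $(vav^{-1},vwbv^{-1})$, with $v\in M$ and $w$ in the connected centralizer of $a$, commute. Their tangent vectors at $(a,b)$ form the subspace
$$\{((1-\operatorname{Ad}a)Y,\ (1-\operatorname{Ad}b)Y+Y'):\ Y\in\operatorname{Lie}M,\ Y'\in\ker(1-\operatorname{Ad}a)\}.$$
It has dimension $\dim M$ and meets $(\operatorname{Lie}T)^2$ in $0\oplus\operatorname{Lie}T$. The function $f$ vanishes on products of commuting pairs. So the sum of these subspaces over all handles gives an isotropic subspace of the normal space, of dimension $gs$. ∎

*Proof of Theorem B.* For $\rho\in\mathcal T^{2g}$ the condition $\pi(\mu_g(\rho))\in M_+$ is automatic. Thus $S_c$ is the product of $U^{2g}$ with
$$\{\rho\in(M_+T^\flat)^{2g}:\ f(\rho)\in c\varepsilon+\varepsilon\mathfrak m\}.$$

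Choose a smooth $k$-subvariety of $M$ through $1$, of dimension $s$ and transverse to $T$, with étale coordinates centred at $1$. By Hensel's lemma it gives a definable map $\sigma:\mathfrak m^s\to M_+$ such that $(y,t)\mapsto\sigma(y)t$ is a bijection $\mathfrak m^s\times T^\flat\to M_+T^\flat$.

Fix $t\in(T^\flat)^{2g}$ and put $F=F_t$. The image of $t$ in $(T/Z)^{2g}$ is integral. Hence $f_t(y)=f(\sigma(y_1)t_1,\dots,\sigma(y_{2g})t_{2g})$ lies in the henselization $R$ of $\mathcal O_F[y]$ at the origin of the special fibre.

By Lemma 3.5, $f_t(y)=y^{\mathsf T}a(y)y$ for a symmetric matrix $a$ over $R$ whose reduction is hyperbolic. Since $R$ is henselian, $a$ itself is hyperbolic. So a substitution $y\mapsto N(y)y$, with $N\in\mathrm{GL}_{2gs}(R)$, turns $f_t$ into the standard hyperbolic form. This substitution is a bijection of $\mathfrak m^{2gs}$, definable over $F$. Remark 2.2(3) now gives
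$$\mathrm{Vol}(S_c)=q^{2g\dim U}\,\mathrm{Vol}(T^\flat)^{2g}\,\mathrm{Vol}(E_c),$$
where
$$E_c=\{(y,z)\in\mathfrak m^{gs}\times\mathfrak m^{gs}:\ \textstyle\sum_iy_iz_i\in c\varepsilon+\varepsilon\mathfrak m\}.$$

If some $y_i\notin\varepsilon\mathcal O$, take the first such $i$. The translation $z_i\mapsto z_i+\varepsilon/y_i$ matches the corresponding parts of $E_0$ and $E_1$. The remaining set $(\varepsilon\mathcal O)^{gs}\times\mathfrak m^{gs}$ lies entirely in $E_0$. Therefore
$$\mathrm{Vol}(E_0)-\mathrm{Vol}(E_1)=q^{gs}.$$

Finally, $T\to T/Z$ is Zariski locally trivial because $Z$ is split, and $T^\flat$ is the preimage of $(T/Z)(\mathcal O)$. Thus $\mathrm{Vol}(T^\flat)=[Z][T/Z]=[T]$. Since $2\dim U+s=\dim G-\dim T$, Proposition 3.4 completes the proof. ∎

## 4. Virtual classes of tori

In this section $\Gamma\cong(\mathbb Z/p)^2$ for a prime $p$. Put $J=\mathbb Z[\Gamma]/(\sum_\gamma\gamma)$. This is the character lattice of the norm one torus $T_J$ of $k'/k$.

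Let $\mathcal A$ be the Green ring of finite-dimensional continuous $\mathbb F_p$-representations of $\operatorname{Gal}(\bar k/k)$. It is the free abelian group on the indecomposable representations, with the tensor product as multiplication. The blow-up and Künneth formulas are Galois equivariant, and $k$ contains the $p$-th roots of unity. So Bittner's presentation [Bi] gives a ring homomorphism
$$w:\mathrm K\mathbf{Var}_k\to\mathcal A[t],\qquad w(Y)=\sum_i[H^i(Y_{\bar k},\mathbb F_p)]\,t^i\quad(Y\text{ smooth projective}).$$
We have $\deg w(Y)\le2\dim Y$ for every $Y$. On classes coming from $\mathbb C$, the map $w$ takes values in $\mathbb Z[t]$. It is non-zero on every non-empty complex variety, and $w(q)=t^2$.

Let $\mathcal N\subseteq\mathcal A$ be spanned by the direct summands of representations induced from the fields $k''$ with $k\subsetneq k''\subseteq k'$. It is an ideal, and $w(I)\subseteq\mathcal N[t]$. The identity of such a summand is a transfer from a subgroup of index divisible by $p$. Taking traces shows that the dimension of the summand is divisible by $p$.

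**Proposition 4.1.** *Let $T$ be a torus split by $k'$ and stably birational to $T_J$. There are a field $E$ of characteristic zero and a homomorphism $\mathcal A/\mathcal N\to E$ such that the image $\tau\in E[t]$ of $w(T)$ is transcendental over $\mathbb Q(t)$.*

*Proof.* Let $d=\dim T$. Let $\bar T$ be a smooth projective equivariant compactification [CHS], and let $\Pi$ be its geometric Picard lattice.

The odd cohomology of $\bar T$ vanishes, and $H^{2d-2}=(\Pi/p)^*$. The leading coefficient of $w(\bar T\setminus T)$ is the permutation module on the boundary components, and it occurs in degree $2d-2$. Permutation $\Gamma$-modules are integers modulo $\mathcal N$. So the coefficient of $t^{2d-2}$ in $w(T)$ is
$$a\equiv[(\Pi/p)^*]+\text{an integer}\pmod{\mathcal N}.$$

We recall the following facts from [CS, Vos]. A lattice $F$ is *flasque* if $\hat H^{-1}(\Delta,F)=0$ for all subgroups $\Delta\subseteq\Gamma$. Up to adding permutation lattices, $\Pi$ depends only on the stable birational class of $T$. In the same sense, $\Pi$ equals any flasque cokernel of an embedding of the character lattice in a permutation lattice.

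The dual $J^*$ is the augmentation ideal, which has two generators. Let $F^*$ be the kernel of the resulting map $\mathbb Z[\Gamma]^2\to J^*$. Then $0\to J\to\mathbb Z[\Gamma]^2\to F\to0$ is exact, and
$$\hat H^{-1}(\Delta,F)=\hat H^0(\Delta,J)=H^1(\Delta,\mathbb Z)=0 .$$
Hence $\Pi$ and $F$ agree up to permutation lattices. By construction, $F^*/p$ is the second syzygy $\Omega^2$ of the trivial $\mathbb F_p[\Gamma]$-module. Thus $a\equiv[\Omega^2]+\text{an integer}$.

Now $(\Omega^2)^{\otimes m}$ is the sum of $\Omega^{2m}$ and a free module. The modules $\Omega^{2m}$ are indecomposable, of dimension $mp^2+1$. They are therefore pairwise distinct and lie outside $\mathcal N$. So the powers of $a$ are linearly independent over $\mathbb Z$ in $\mathcal A/\mathcal N$.

Choose a prime ideal of $\mathcal A/\mathcal N$ disjoint from $\mathbb Z[a]\setminus\{0\}$, and let $E$ be its residue field. The image of $a$ in $E$ is transcendental over $\mathbb Q$.

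If $\tau$ were algebraic over $\mathbb Q(t)$, then $\tau(m)$ would be algebraic over $\mathbb Q$ for almost all integers $m$. By interpolation, all coefficients of $\tau$ would be algebraic. This is a contradiction. ∎

**Corollary 4.2.** *Suppose that $W$ has a subgroup $\Gamma\cong(\mathbb Z/p)^2$ whose torus $T$ is stably birational to $T_J$. Then the conclusion of Theorem A holds for $G$. Moreover, every relation $\sum a_gC_g=0$ with $a_g\in\mathrm K\mathbf{Var}_{\mathbb C}$ has $w(a_g)=0$ for all $g$.*

*Proof.* Compose $\Phi$ with $w$ and with the map to $E(t)$. The result is linear over $w:\mathrm K\mathbf{Var}_{\mathbb C}\to\mathbb Q(t)$, and it extends to the localization at all non-zero polynomials in $q$.

By Theorem B it sends $C_g$ to $\lambda^g$, where $\lambda=t^{2(\dim G-\dim T)}\tau^2$. These powers are linearly independent over $\mathbb Q(t)$, and $w(G)\neq0$. On the other hand, the image of a finitely generated submodule spans a finite-dimensional $\mathbb Q(t)$-space. ∎

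## 5. The core submodule in higher rank

**Lemma 5.1.** *Let $v_1,\dots,v_m\in X$, with $m\ge3$, be mutually orthogonal and non-zero. Suppose that*
$$X_0:=X\cap\textstyle\bigoplus_i\mathbb Qv_i=\bigoplus_i\mathbb Zv_i+\mathbb Zv,\qquad v=\tfrac12\sum_iv_i.\tag{4}$$
*Let $\Gamma\cong(\mathbb Z/2)^2$ be a subgroup of $W$ that acts on each $v_i$ by a non-trivial character $\chi_i$, and acts trivially on their orthogonal complement. If $\chi_1,\chi_2,\chi_3$ are distinct, then $T$ is stably birational to $T_J$.*

*Proof.* The lattice $X/X_0$ has trivial action. So $T$ is a torsor under a split torus over the torus with character lattice $X_0$.

For $j=1,2,3$, put $b_j=\sum_{\chi_i=\chi_j}v_i$. The orbit of $v$ sums to zero and spans $\mathbb Zb_1+\mathbb Zb_2+\mathbb Zb_3+\mathbb Zv$. This lattice has rank three, so it is isomorphic to $J$. Therefore
$$X_0\cong J\oplus\bigoplus_{i>3}\mathbb Zv_i.$$
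The lemma follows, since tori of dimension one are rational. ∎

*Proof of Theorem A.* We check the hypothesis of Corollary 4.2 in each case.

Suppose first that $G=\mathrm{SL}_n$ and $n=rp^2$. Let $\Gamma=(\mathbb Z/p)^2$ permute the $n$ coordinates freely. Then
$$X=\mathbb Z^n/\mathbb Z(1,\dots,1)\cong J\oplus\mathbb Z[\Gamma]^{r-1},$$
and the torus of $\mathbb Z[\Gamma]$ is rational. This case includes $\mathrm{SL}_4$.

For the other groups we use Lemma 5.1. If the $v_i$ are roots, every choice of the $\chi_i$ is realized in $W$ by products of reflections. Pairing with coroots also gives $X_0\subseteq\bigoplus_i\frac12\mathbb Zv_i$. In that situation, (4) says that the full sum of the $v_i$ lies in $2X$ and that no proper non-empty partial sum does.

- For $\mathrm{SL}_{2m}$ with $m\ge3$, take $v_i=e_{2i-1}-e_{2i}$. The condition holds because $X/2X=\mathbb F_2^{2m}/(1,\dots,1)$.
- For $\mathrm{Spin}_{2m+1}$ with $m\ge3$, and for $F_4$ with $m=4$, we have $X=\mathbb Z^m+\mathbb Z(\frac12,\dots,\frac12)$. Take the short roots $v_i=e_i$.
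- For $\mathrm{Spin}_{2m}$ with $m\ge5$, the lattice is the same and we again take $v_i=e_i$. The Weyl group contains the even sign changes, so we need $\prod_i\chi_i=1$. Use the three non-trivial characters with multiplicities $(1,1,m-2)$ if $m$ is odd, and $(2,2,m-4)$ if $m$ is even.
- For $E_6,E_7,E_8$, choose a subdiagram $D_4$. Take its three outer simple roots and its highest root. They are orthogonal, and their sum is twice a root. If a proper partial sum lay in $2X$, then it or its complement would give a weight of squared length $\frac12$ or $1$. But the minimal squared lengths in the three weight lattices are $\frac43$, $\frac32$ and $2$. ∎

## 6. Unitary representation varieties

Over $\mathbb R$, finite rank fails already for a single holonomy and in rank two. Regard $\mathrm U(n)$ as a real algebraic group, and let $X_g=\mu_g^{-1}(e^{2\pi i/n}\mathrm{Id})$.

Let $\beta:\mathrm K\mathbf{Var}_{\mathbb R}\to\mathbb Z[t]$ be the virtual Poincaré polynomial [MP]. It is a ring homomorphism. On a smooth variety with compact real locus, it is the mod $2$ Poincaré polynomial of that locus.

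**Theorem 6.1.** *For $n\ge2$, the sequence $P_g=\beta(X_g)$ satisfies no non-trivial linear recurrence over $\mathbb Q(t)$. In particular, the series $\sum_g[X_g]z^g$ is not rational.*

*Proof.* For $g\geq1$, the variety $X_g$ is smooth and its real locus is a closed manifold of dimension $2gn^2-n^2+1$. Hence
$$P_g(t)=t^{2gn^2-n^2+1}P_g(1/t).\tag{5}$$

This manifold is the quotient of the space of central Yang–Mills connections by the based gauge group $\mathcal G_0$ [AB]. That space is at least $(2g-2)$-connected [Ra, Theorem 4.9]. The cohomology of $B\mathcal G_0$ is torsion free [AB, §2], with Poincaré series $A^{2g}B$, where
$$A=\prod_{j=1}^n(1+t^{2j-1}),\qquad B=\prod_{j=1}^{n-1}(1-t^{2j})^{-1}.$$
Therefore $P_g-A^{2g}B$ tends to $0$ in the $t$-adic topology.

Suppose that there is a recurrence. For large $g$ we can then write, uniquely, $P_g=\sum_\lambda c_\lambda(g)\lambda^g$, with polynomials $c_\lambda$ over an algebraic closure of $\mathbb Q(t)$.

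An expression of this form that tends to $0$ involves only bases of positive valuation. To see this, apply a difference operator that isolates one base. Since $A^2$ has valuation zero, we get $c_{A^2}=B$.

Now $t^{n^2}A(1/t)=A(t)$. So (5) and uniqueness give
$$B(t)=t^{1-n^2}B(1/t)=(-1)^{n-1}t^{1-n}B(t),$$
which is false for $n\ge2$. ∎

## Future work

**The remaining groups.** Theorem A does not cover $\mathrm{SL}_3$, $\mathrm{GL}_n$, $\mathrm{PGL}_n$, $\mathrm{SO}_n$, $\mathrm{Sp}_{2n}$ or $G_2$, whose generic tori are stably rational [LPR]. Among the simply connected groups, it also leaves open $\mathrm{Spin}_8$ and $\mathrm{SL}_n$ for odd squarefree $n\geq 5$. We do not know whether stable rationality of the generic torus implies finite generation.

**Closed surfaces.** Theorem A excludes a recursion valid for all holonomies. It does not exclude one for the single complex sequence $[\mu_g^{-1}(1)]$. Theorem B suggests that this sequence is not polynomial in $q$ for $\mathrm{SL}_4$, but we have not proved this.

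## Bibliography

- [AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. A 308 (1983).
- [Bi] F. Bittner, *The universal Euler characteristic for varieties of characteristic zero*, Compos. Math. 140 (2004).
- [BK] M. Brion, S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.
- [CHS] J.-L. Colliot-Thélène, D. Harari, A. Skorobogatov, *Compactification équivariante d'un tore*, Expo. Math. 23 (2005).
- [CS] J.-L. Colliot-Thélène, J.-J. Sansuc, *La R-équivalence sur les tores*, Ann. Sci. ENS 10 (1977).
- [CK] A. Cortella, B. Kunyavskiĭ, *Rationality problem for generic tori in simple groups*, J. Algebra 225 (2000).
- [Ek] T. Ekedahl, *The Grothendieck group of algebraic stacks*, arXiv:0903.3143.
- [G1] Á. González-Prieto, *Topological Quantum Field Theories for character varieties*, PhD thesis, arXiv:1812.11575.
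- [G2] Á. González-Prieto, *Motivic theory of representation varieties via Topological Quantum Field Theories*, arXiv:1810.09714.
- [G3] Á. González-Prieto, *Virtual classes of parabolic $\mathrm{SL}_2(\mathbb C)$-character varieties*, arXiv:1906.05222.
- [GLM1] Á. González-Prieto, M. Logares, V. Muñoz, *A lax monoidal Topological Quantum Field Theory for representation varieties*, Bull. Sci. Math. 161 (2020).
- [GLM2] Á. González-Prieto, M. Logares, V. Muñoz, *Representation variety for the rank one affine group*, arXiv:2005.01841.
- [HV] M. Hablicsek, J. Vogel, *Virtual classes of representation varieties of upper triangular matrices via Topological Quantum Field Theories*, arXiv:2008.06679.
- [HRV] T. Hausel, F. Rodríguez-Villegas, *Mixed Hodge polynomials of character varieties*, Invent. Math. 174 (2008).
- [Ho] R. Howe, *Tamely ramified supercuspidal representations of $\mathrm{GL}_n$*, Pacific J. Math. 73 (1977).
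- [HK] E. Hrushovski, D. Kazhdan, *Integration in valued fields*, Progr. Math. 253 (2006).
- [LPR] N. Lemire, V. Popov, Z. Reichstein, *Cayley groups*, J. Amer. Math. Soc. 19 (2006).
- [LMN] M. Logares, V. Muñoz, P. Newstead, *Hodge polynomials of $\mathrm{SL}(2,\mathbb C)$-character varieties for curves of small genus*, Rev. Mat. Complut. 26 (2013).
- [MM] J. Martínez, V. Muñoz, *E-polynomials of the $\mathrm{SL}(2,\mathbb C)$-character varieties of surface groups*, IMRN (2016).
- [MP] C. McCrory, A. Parusiński, *Virtual Betti numbers of real algebraic varieties*, C. R. Math. 336 (2003).
- [NP] J. Nicaise, S. Payne, *A tropical motivic Fubini theorem with applications to Donaldson–Thomas theory*, arXiv:1703.10228.
- [Ra] D. Ramras, *The Yang–Mills stratification for surfaces revisited*, arXiv:0805.2587.
- [Sc] F. Scavia, *On the motivic class of an algebraic group*, Algebra Number Theory 14 (2020).
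- [Vo] J. Vogel, *Motivic Higman's conjecture*, arXiv:2301.02439.
- [Vos] V. Voskresenskiĭ, *Algebraic groups and their birational invariants*, AMS, 1998.
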